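# On the Narendra bandit algorithm with arbitrary steps and payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Narendra algorithm reinforces an arm each time that arm pays, and it may converge to the wrong arm. We determine exactly when this can happen, with no regularity assumption on the steps and no ergodic assumption on the payoffs. For two arms, we give an explicit noiseless recursion whose orbits enclose the algorithm at all times, with a universal bound on the probability of escape. This yields necessary and sufficient conditions for fallibility, for almost sure convergence to a given arm, and for any prescribed bound on the rate. For any number of arms, it identifies the arms to which the algorithm converges with positive probability.

We then find how little time an infallible algorithm can spend on the wrong arms. One explicit step sequence selects the best arm almost surely whenever the payoffs have Cesàro limits with a unique maximum $\theta_1$, and it plays the other arms at most $n^{1-\theta_1+o(1)}$ times up to time $n$. This exponent does not depend on the gaps between the arms, and no step sequence that is infallible for all i.i.d. payoffs has a smaller one.

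## 1. Introduction

### 1.1. General introduction

A player faces $K\ge2$ arms and sees only the payoff of the arm she plays. The linear reward-inaction scheme of Norman [9] and Shapiro and Narendra [12], or Narendra algorithm, draws an arm at random and makes it more likely if it pays.

Formally, let $(\Omega,\mathcal F,(\mathcal F_n),\mathbb P)$ be a filtered probability space, and let $\mathbf X_0=(x_1,\dots,x_K)$ be a fixed probability vector with positive entries. At time $n\ge1$ the player chooses an $\mathcal F_n$-measurable arm $U_n$ with $\mathbb P(U_n=i\mid\mathcal F_{n-1})=X^i_{n-1}$, and sets
$$\mathbf X_n=\mathbf X_{n-1}+\gamma_n\eta_{U_n,n}\,(e_{U_n}-\mathbf X_{n-1}).\tag{1}$$
Here $\gamma_n\in(0,1)$ is the step, $\eta_{i,n}\in[0,1]$ is the payoff of arm $i$, and $(e_i)$ is the canonical basis. We put
$$a_{i,n}=\gamma_n\eta_{i,n},\qquad \Gamma_n=\sum_{k\le n}\gamma_k .$$
When there are two arms we call them $A$ and $B$, and write
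$$X_n=X_n^A,\quad x=X_0,\quad R_n=\frac{X_n}{1-X_n},\quad a_n=a_{A,n},\quad b_n=a_{B,n}.$$
Thinking of $A$ as the better arm, one calls the algorithm *fallible* if $\mathbb P(X_n\to0)>0$. The noise vanishes at $0$, so the usual results on the avoidance of traps by stochastic algorithms do not apply.

For i.i.d. Bernoulli payoffs with means $\theta_A>\theta_B$, Lamberton, Pagès and Tarrès [6] proved that the algorithm is fallible if $\sum_n\prod_{k\le n}(1-\theta_B\gamma_k)<\infty$, and infallible if $\gamma_n=O(\Gamma_ne^{-\theta_B\Gamma_n})$. Lamberton and Pagès [4] closed the gap under the regularity condition
$$\liminf_n\,(1/\gamma_{n+1}-1/\gamma_n)>-(\theta_A-\theta_B).$$
Failure then occurs only if $A$ is played finitely often, and it is possible if and only if $\sum_n\prod_{k\le n}(1-\gamma_k\eta_{B,k})<\infty$ with positive probability.

Tarrès and Vandekerkhove [14] extended the sufficient condition of [6] to deterministic payoffs. They assumed nonincreasing steps and Cesàro convergence of the payoffs at rate $(\log n)^{-1-\varepsilon}$; see also Laruelle and Pagès [7]. Oyarzun and Ruf [10] gave sufficient conditions for a class of learning rules, with any number of actions, in which the probability of an optimal action is a submartingale. Penalized variants of (1) are studied in [5, 2].

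This paper addresses the two questions behind that work: when can (1) fail, and how much time must it spend on the wrong arms if it is never to fail?

#### Conditions on the data

We consider three settings.

- **(P)** The steps and payoffs are predictable: $\gamma_n$ and the $\eta_{i,n}$ are $\mathcal F_{n-1}$-measurable. They may depend on past plays.
- **(D)** The steps and payoffs are deterministic, and otherwise arbitrary.
- **(I)** The steps are deterministic. The payoff vectors are i.i.d. in $\{0,1\}^K$ with means $\theta_i$, and are drawn before play begins.

Both (D) and (I) are special cases of (P). Random payoffs that do not react to the player reduce to (D) by conditioning.

#### The companion recursion

For $a\in[0,1)$ and $v>0$, let
$$G_a(v)=\frac{v-a+\sqrt{(v+a)^2-4a^2v}}{2(1-a)v}.$$
This is the positive root of
$$(1-a)vG^2+(a-v)G-a=0.\tag{2}$$
Evaluating the left side at $1$ and at $1/(1-a)$ shows that $1\le G_a(v)\le1/(1-a)$. An *orbit* is a solution, with deterministic initial value $v_0>0$, of
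$$v_n=v_{n-1}\,\frac{G_{a_n}(v_{n-1})}{G_{b_n}(1/v_{n-1})},\qquad n\ge1.\tag{3}$$

The gain $G_a(v)-1$ is about $a/(1-a)$ when $v\gg a$, but only about $v$ when $v\ll a$. Thus (3) records that an arm cannot profit from its payoffs while its probability is much smaller than the step.

**Theorem 1.** *Let $K=2$ and assume (P). For every orbit $v$,*
$$\mathbb P(\exists n\ge0:\ R_n\le v_n)\le6\sqrt{v_0/R_0},\qquad \mathbb P(\exists n\ge0:\ R_n\ge v_n)\le6\sqrt{R_0/v_0}.$$

So, with probability at least $1-12/\sqrt L$, the algorithm stays forever between the orbits started at $R_0/L$ and $LR_0$. The steps need not be monotone, tend to $0$, or stay away from $1$.

Under (D) the orbits are deterministic, and they decide the asymptotic behaviour of the algorithm. Call a Borel set $\mathcal C$ of positive sequences a *lower class* if $r\in\mathcal C$ and $r'_n=O(r_n)$ imply $r'\in\mathcal C$.

**Theorem 2.** *Let $K=2$ and assume (D). For every $x\in(0,1)$:*

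*(a) $\mathbb P(X_n\to0)>0$ if and only if some orbit tends to $0$.*

*(b) $\mathbb P(X_n\to1)=1$ if and only if every orbit tends to $\infty$.*

*(c) For every lower class $\mathcal C$, the probability $\mathbb P(R\in\mathcal C)$ is positive if and only if some orbit belongs to $\mathcal C$, and equals $1$ if and only if every orbit does.*

Part (c) applies to $\mathcal C=\{r:r_n=O(\phi_n)\}$ for any $\phi$. By symmetry, it determines the rates of convergence to both endpoints.

With more arms, an arm can defeat all the others together exactly when it can defeat each of them separately.

**Theorem 3.** *Let $K\ge2$ and assume (D). For every initial vector and every arm $j$, we have $\mathbb P(\mathbf X_n\to e_j)>0$ if and only if, for each $i\ne j$, recursion (3) with $a_n=a_{i,n}$ and $b_n=a_{j,n}$ has an orbit tending to $0$.*

In the i.i.d. case, under the usual Robbins–Monro conditions, the criterion can be written in terms of the steps and the means alone.

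**Theorem 4.** *Assume (I), $\Gamma_\infty=\infty$ and $\sum\gamma_n^2<\infty$.*

*(a) Let $K=2$ and $0<\theta_B\le\theta_A\le1$. Then $\mathbb P(X_n\to0)>0$ if and only if the recursion*
$$y_n=y_{n-1}+\frac{\theta_A\gamma_n\,y_{n-1}^2}{y_{n-1}+\gamma_ne^{\theta_B\Gamma_{n-1}}}\tag{4}$$
*has a positive solution with $y_n=o(e^{\theta_B\Gamma_n})$.*

*(b) Let $\theta_1>\theta_2\ge\dots\ge\theta_K$ and $\theta_2>0$. Then $\mathbf X_n\to e_1$ a.s. if and only if (4), with $(\theta_A,\theta_B)=(\theta_1,\theta_2)$, has no such solution.*

The series in [4, 6, 14] involve only the steps and the worse arm. No criterion of that kind can hold for general steps, as the following example shows.

**Proposition 5.** *Let $q,\lambda\in(0,1)$. Build the step sequence from blocks $k=1,2,\dots$, where block $k$ consists of $\lceil e^{\lambda k}\rceil$ equal steps of sum $1-q$, followed by $\lceil e^{2k}\rceil$ equal steps of sum $q$. Under (I) with $0<\theta_B\le\theta_A\le1$, both arms are a.s. played infinitely often, and*
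$$\mathbb P(X_n\to0)>0\iff q\theta_A+\lambda<\theta_B .$$

**Remark 1.1.** The case $\theta_A=\theta_B=1$ is the time-dependent Pólya urn of Pemantle [11]. Sidorova [13] located the transition for atoms of its limit at $0$ and $1$ under regularity conditions. She left open whether one colour can dominate while both are drawn infinitely often. Proposition 5 with $q+\lambda<1$ shows that it can.

We turn to the second question. Let $\nu_n=\#\{k\le n:U_k\ne1\}$. Since the means are unknown, the steps should be infallible for all of them. The standard choice is $\gamma_n=1/(n+1)$. For two i.i.d. arms it makes $1-X_n$ of order $n^{-(\theta_A-\theta_B)}$ [4], so the wrong arm is played about $n^{1-(\theta_A-\theta_B)}$ times. This is almost linear when the arms are close.

The dependence of the exponent on the gap can be removed. Let
$$t_k=k!,\qquad d_k=\lceil e^{t_k}\rceil,$$
and let $\gamma^*$ be the nonincreasing sequence whose $k$th *stage*, $k\ge1$, consists of $(t_{k+1}-t_k)d_k$ steps equal to $1/d_k$.

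**Theorem 6.** *(a) Let $K\ge2$, $\gamma=\gamma^*$, and assume (P). Almost surely on the event that the limits $\theta_i=\lim_n n^{-1}\sum_{k\le n}\eta_{i,k}$ exist and $\theta_1>\max_{i\ne1}\theta_i$,*
$$\mathbf X_n\to e_1\qquad\text{and}\qquad \nu_n\le n^{1-\theta_1+o(1)}.$$

*(b) Let $\gamma$ be any deterministic step sequence for which the two-armed algorithm converges a.s. to the better arm under (I), for all distinct means in $(0,1)$. Then under (I), for any $K\ge2$ and $\theta_1<1$,*
$$\limsup_{n\to\infty}\frac{\log\nu_n}{\log n}\ge1-\theta_1\qquad\text{a.s.}$$

Part (a) needs no rate of Cesàro convergence, and the payoffs may react to the player.

**Remark 1.2.** Theorem 6 is asymptotic, and its $o(1)$ term depends on the payoffs and on the sample path. Also, for $K\ge3$ and arbitrary data, Theorem 3 identifies the arms that are possible limits but does not decide whether $\mathbf X_n$ converges. In that generality we prove only a sufficient condition for almost sure convergence (Proposition 13).

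#### Notation

We write $C$ for a finite positive constant whose value may vary. In Section 6 it may be random, but it never depends on time. We write $u_n\asymp u'_n$ if $u_n=O(u'_n)$ and $u'_n=O(u_n)$.

We use Lévy's form of the Borel–Cantelli lemma [15, §12.15]. For events $E_n\in\mathcal F_n$, almost surely, $\sum_n\mathbf 1_{E_n}$ is finite if $\sum_n\mathbb P(E_n\mid\mathcal F_{n-1})$ is finite, and otherwise the partial sums of the two series are asymptotically equivalent.

### 1.2. Sketch of the proofs

We first write (1) as an urn. Let
$$\alpha_{i,n}=\frac{a_{i,n}}{1-a_{i,n}},\qquad S^i_n=\prod_{k\le n}\frac1{1-a_{i,k}},\qquad W_n=\prod_{k\le n}\frac1{1-a_{U_k,k}},$$
with empty products equal to $1$, and let
$$Y^i_n=W_nX^i_n,\qquad V^i_n=W_n-Y^i_n,\qquad M^i_n=Y^i_n/S^i_n .$$
We regard $Y^i$ as the weight of arm $i$, and $V^i$ as the total weight of its competitors.

**Proposition 7.** *Under (P),*
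$$Y^i_n=Y^i_{n-1}+\alpha_{i,n}W_{n-1}\mathbf 1_{\{U_n=i\}}.\tag{5}$$
*Each $M^i$ is a positive martingale, hence a.s. bounded, and*
$$\operatorname{Var}(M^i_n\mid\mathcal F_{n-1})=a_{i,n}^2\,M^i_{n-1}V^i_{n-1}/S^i_{n-1}.\tag{6}$$

*Proof.* On $\{U_n=j\}$, multiply (1) by $W_n=W_{n-1}/(1-a_{j,n})$ to get (5). The event $\{U_n=i\}$ has conditional probability $Y^i_{n-1}/W_{n-1}$. So $Y^i_n$ has conditional mean $(1+\alpha_{i,n})Y^i_{n-1}$ and conditional variance $\alpha_{i,n}^2Y^i_{n-1}V^i_{n-1}$. It remains to use $S^i_n=(1+\alpha_{i,n})S^i_{n-1}$. ∎

We then study one arm at a time. To a bound $H$ on the weight of its competitors we associate a noiseless sequence $y$, called a profile (Section 2). It is chosen so that the drift of $Y/(Y+cy)$ has an explicit sign. An upper bound on the competitors then gives a lower barrier for the arm, and a lower bound gives an upper barrier.

With two arms, each barrier supplies the bound needed for the other, and the ratio of the two profiles solves (3). This proves Theorem 1 (Section 3). Section 4 shows that the barriers can be followed with positive probability from any starting point, which gives Theorems 2 and 3. Section 5 treats i.i.d. payoffs.

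Theorem 6 is proved in Section 6. The drop of the step at the start of each stage of $\gamma^*$ rescues the best arm if it has been neglected. The rest of the stage is so long that the other arms stop being played, and their probabilities then decay at rate $\theta_1$ rather than at the rate of the gap.

Several ingredients have antecedents. The link with urns is in [6], and $Y^i$ is a relative of the rescaled process behind the "brake phenomenon" of [14]. Sidorova [13] iterates an inequality for Laplace transforms in the neutral urn. Our use of linear fractional functions was suggested by the survival bounds for branching processes in varying environment [1, 3] and by Lyons's comparison of percolation probabilities with conductances [8].

## 2. Deterministic estimates on profiles

Fix an arm and drop its index from the notation. Let $H=(H_n)_{n\ge0}$ be a positive adapted sequence. A *profile of the arm against $H$* is a sequence with deterministic $y_0>0$ and
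$$y_n=y_{n-1}\,G_{a_n}(y_{n-1}/H_{n-1}).$$
It is predictable and nondecreasing, and $y_n\le y_0S_n$.

**Lemma 8.** *A profile satisfies*
$$\frac1{y_{n-1}}=\frac1{y_n}+\frac{\alpha_n}{y_n+\alpha_nH_{n-1}}\tag{7}$$
*and*
$$\frac{y_{n-1}}{S_{n-1}}-\frac{y_n}{S_n}=\frac{a_n^2H_{n-1}}{S_{n-1}}\cdot\frac{y_n}{y_n+a_nH_{n-1}}.\tag{8}$$
*If $h$ is a profile of the same arm against $H'\ge H$, and $h_0\le y_0$, then $h\le y$.*

*Proof.* Write $y,y',H,a,\alpha$ for $y_{n-1},y_n,H_{n-1},a_n,\alpha_n$. With $v=y/H$ and $G=y'/y$, equation (2) reads
$$G-1=\frac{aGv}{(1-a)Gv+a}=\frac{\alpha y'}{y'+\alpha H}.$$
Dividing by $y'$ gives (7). Solving (7) for $y$ gives
$$y=y'\,\frac{(1-a)y'+aH}{y'+aH},\qquad\text{so that}\qquad y-(1-a)y'=\frac{a^2Hy'}{y'+aH}.$$
Dividing by $S_{n-1}$ gives (8).

The right side of (7) is decreasing in $y'$ and nonincreasing in $H$. Hence $y'$ is increasing in $y$ and nonincreasing in $H$, and the comparison follows by induction. ∎

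Let $v$ be an orbit for an ordered pair of arms $(i,j)$, that is, with $a_n=a_{i,n}$ and $b_n=a_{j,n}$. Set $y_0=v_0$, $z_0=1$ and
$$y_n=y_{n-1}G_{a_n}(v_{n-1}),\qquad z_n=z_{n-1}G_{b_n}(1/v_{n-1}).\tag{9}$$
Then $v=y/z$, the sequence $y$ is a profile of $i$ against $z$, and $z$ is a profile of $j$ against $y$. In particular $z\le S^j$.

## 3. Barriers

### 3.1. Preliminary estimates

**Lemma 9.** *Let $0<Y<W$, $p\in(0,1]$ and $\alpha,\rho,c,y>0$, and put $y'=(1+\rho)y$. Let $Y'=Y+\alpha W$ with probability $pY/W$, and $Y'=Y$ otherwise. Then*
$$\mathbb E\,\frac{Y'}{Y'+cy'}-\frac{Y}{Y+cy}$$
*has the same sign as*
$$D=\Big(\frac p\rho-\frac1\alpha\Big)(Y+cy')-(W-pY).$$

*Proof.* Let $u=Y+cy'$. Then
$$\mathbb E\,\frac{Y'}{Y'+cy'}=\frac Yu+\frac{p\alpha cYy'}{u(u+\alpha W)},\qquad \frac Y{Y+cy}=\frac Yu+\frac{\rho cYy}{u(Y+cy)}.$$
The difference therefore has the sign of $p\alpha(1+\rho)(Y+cy)-\rho(u+\alpha W)$. Since $(1+\rho)(Y+cy)=u+\rho Y$, this quantity equals
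$$(p\alpha-\rho)u-\alpha\rho(W-pY)=\alpha\rho D.\qquad∎$$

**Lemma 10.** *Assume (P). Let $y$ be a profile of an arm against $H$, and let $c>0$. Then*
$$\mathbb P\big(\exists n:\ Y_n\le cy_n,\ \text{and }V_k\le cH_k\text{ for all }k<n\big)\le\frac{2cy_0}{Y_0},\tag{10}$$
$$\mathbb P\big(\exists n:\ Y_n\ge cy_n,\ \text{and }V_k\ge2cH_k\text{ for all }k<n\big)\le\frac{2Y_0}{cy_0}.\tag{11}$$

*Proof.* Let $\Psi_n=Y_n/(Y_n+cy_n)$. If $a_n=0$, then $\Psi_n=\Psi_{n-1}$. Otherwise apply Lemma 9 with $p=1$ and $\rho=y_n/y_{n-1}-1$. By (7), $1/\rho-1/\alpha_n=H_{n-1}/y_n$. So $\mathbb E(\Psi_n-\Psi_{n-1}\mid\mathcal F_{n-1})$ has the sign of
$$D_n=H_{n-1}\Big(c+\frac{Y_{n-1}}{y_n}\Big)-V_{n-1}.$$

Stop at the first $k$ with $V_k>cH_k$. Up to that time $D_n\ge0$, so the stopped process $1-\Psi$ is a nonnegative supermartingale. It starts below $cy_0/Y_0$ and reaches $[1/2,1]$ on the event in (10). The maximal inequality gives (10).

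Now stop at the first $k$ with $V_k<2cH_k$ or $Y_k\ge cy_k$. Up to that time $Y_{n-1}/y_n<c$, and hence $D_n\le0$. The stopped process $\Psi$ is a nonnegative supermartingale. It starts below $Y_0/(cy_0)$ and reaches $[1/2,1]$ on the event in (11). ∎

The lemma and its consequences also apply from any fixed time $N$, conditionally on $\mathcal F_N$.

### 3.2. Proof of Theorem 1

We prove a version for $K$ arms, which will also be needed for Theorem 3.

**Proposition 11.** *Assume (P). Let $v$ be an orbit for the pair $(i,j)$, and let $\kappa\ge2$. Then*
$$\mathbb P\Big(1-X^i_n\le\kappa X^j_n\text{ for all }n,\ \text{ and }\ \frac{X^i_n}{X^j_n}\le v_n\text{ for some }n\Big)\le4\sqrt{\frac{\kappa v_0x_j}{x_i}}.$$

*Proof.* Write $v=y/z$ as in (9). Fix $c>0$ and let
$$\tau=\inf\{n:\ Y^i_n\le\kappa cy_n\ \text{ or }\ Y^j_n\ge cz_n\}.$$
For $n<\tau$ we have $X^i_n/X^j_n>\kappa v_n$, so $\tau$ is finite on the event in question. On that event, for all $k<\tau$,
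$$V^i_k\le\kappa Y^j_k\le\kappa cz_k,\qquad V^j_k\ge Y^i_k\ge2cy_k .$$
Apply (10) to arm $i$ with constant $\kappa c$, and (11) to arm $j$ with constant $c$. The probability is at most $2\kappa cv_0/x_i+2x_j/c$. Minimizing over $c$ gives the result. ∎

For two arms take $(i,j)=(A,B)$ and $\kappa=2$. The first condition in Proposition 11 then always holds, and $4\sqrt2<6$. This is the first inequality of Theorem 1. The second follows by exchanging the arms, since $1/v$ is an orbit for $(B,A)$. ∎

## 4. Proofs of Theorems 2 and 3

We assume (D) throughout this section.

### 4.1. Capture by one arm

**Proposition 12.** *Fix an arm $j$, and write $S=S^j$ and $b_n=a_{j,n}$. Suppose that each arm $i\ne j$ has a profile $h^i$ against $S$ such that*
$$\sum_nb_n^2\,h^i_{n-1}/S_{n-1}<\infty.\tag{12}$$
*Then, for every initial vector, with positive probability $X^i_n/X^j_n=O(h^i_n/S_n)$ for all $i\ne j$.*

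*Proof.* Let $c=x_j/4$ and $L=4/c$. We claim that, for all large $N$, each $i\ne j$ has a profile $g^i$ against $S$, started at time $N$, with
$$L\le g^i_n\le Ch^i_n\qquad(n\ge N),$$
where $C$ does not depend on $N$.

If $h^i$ is unbounded, take $g^i=h^i$. If $h^i$ is bounded, summing (7) shows that
$$\sum_n\frac{\alpha_{i,n}}{L+\alpha_{i,n}S_{n-1}}<\infty .$$
Take $N$ so large that the sum over $n>N$ is at most $1/(2L)$, and let $g^i_N=L$. By (7), $1/L-1/g^i_n\le1/(2L)$. Hence $g^i_n\le2L\le(2L/h^i_0)h^i_n$, which proves the claim.

Condition on $\{U_1=\dots=U_N=j\}$, an event of positive probability. Then $Y^i_N=x_i$ for $i\ne j$. Also $W_N=S_N$, so $M^j_N=X^j_N\in[x_j,1]$. Let $\tau$ be the first $n\ge N$ at which either $Y^i_n\ge cg^i_n$ for some $i\ne j$, or $M^j_n<x_j/2$.

For $N\le k<\tau$ and $i\neq j$, we have $V^i_k\ge Y^j_k\ge2cS_k$. By (11), an exit of the first kind has probability at most $\sum_{i\ne j}2x_i/(cL)\le1/2$.

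For $N\le k<\tau$ we also have $V^j_k\le cC\sum_{i\ne j}h^i_k$. By (6), the bound $\mathbb EM^j_k\le1$ and Kolmogorov's inequality for the stopped martingale, an exit of the second kind has probability at most
$$\frac{4cC}{x_j^2}\sum_{i\ne j}\ \sum_{n>N}\frac{b_n^2h^i_{n-1}}{S_{n-1}}.$$
By (12) this is less than $1/4$ for large $N$.

Thus $\tau=\infty$ with positive probability. On that event $Y^i_n/Y^j_n\le Ch^i_n/(2S_n)$ for all $n\ge N$. ∎

### 4.2. Proof of Theorem 2

We first show that, for every orbit $v$ and every $x$,
$$\mathbb P\big(R_n=O(v_n)\big)>0\qquad\text{and}\qquad\mathbb P\big(v_n=O(R_n)\big)>0.\tag{13}$$
By symmetry it suffices to prove the first statement. Write $v=y/z$ as in (9), and recall that $z\le S^B$.

Suppose that $y$ is unbounded. On $\{U_1=\dots=U_N=B\}$ we have $X_N=x/S^B_N$, and so
$$R_N\le R_0/S^B_N\le R_0v_N/y_N .$$
Choose $N$ with $y_N>36R_0$. By Theorem 1, applied from time $N$, with positive probability $R_n<v_n$ for all $n\ge N$.

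Suppose that $y$ is bounded. Let $h$ be the profile of $A$ against $S^B$ with $h_0=y_0$. Lemma 8 gives $h\le y$. Condition (12) holds because $h$ is bounded and
$$\sum_n\frac{b_n}{S^B_{n-1}}=\sum_n\Big(\frac1{S^B_{n-1}}-\frac1{S^B_n}\Big)\le1 .$$
Since $h/S^B\le y/z=v$, Proposition 12 completes the proof of (13).

Now let $\mathcal C$ be a lower class. By Theorem 1, almost surely there is an integer $l$ such that $R$ lies between the orbits started at $1/l$ and $l$. Hence $\mathbb P(R\in\mathcal C)>0$ implies that some orbit is in $\mathcal C$, and $\mathbb P(R\in\mathcal C)=1$ if every orbit is in $\mathcal C$. The two converses follow from the two parts of (13). This proves (c).

Part (a) is the case $\mathcal C=\{r:r_n\to0\}$. Part (b) follows from the case $\mathcal C=\{r:\liminf r_n<\infty\}$. ∎

### 4.3. Proof of Theorem 3

Suppose that $\mathbb P(\mathbf X_n\to e_j)>0$. For some $\kappa\ge2$, the event
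$$E=\{\mathbf X_n\to e_j,\ \inf_nX^j_n\ge1/\kappa\}$$
has positive probability. Fix $i\ne j$, and choose $v_0$ so small that the bound in Proposition 11 is less than $\mathbb P(E)$. For some outcome in $E$ we then have $v_n<X^i_n/X^j_n$ for all $n$. Hence the deterministic sequence $v$ tends to $0$.

Conversely, fix $i\ne j$ and let $v=y/z$ be an orbit for $(i,j)$ that tends to $0$. Write $S=S^j$. Identity (8), for the profile $z$ against $y$, gives
$$\frac{z_{n-1}}{S_{n-1}}-\frac{z_n}{S_n}\ge\frac{b_n^2\,y_{n-1}}{S_{n-1}}\cdot\frac1{1+v_{n-1}}.$$
Therefore $\sum_nb_n^2y_{n-1}/S_{n-1}\le1+\sup_nv_n<\infty$.

Let $h^i$ be the profile of $i$ against $S$ with $h^i_0=y_0$. Since $z\le S$, Lemma 8 gives $h^i\le y$. So (12) holds and $h^i_n/S_n\le v_n\to0$. This is true for each $i\ne j$, and Proposition 12 gives $\mathbb P(\mathbf X_n\to e_j)>0$. ∎

## 5. Independent payoffs

Under (I), the law of $(\mathbf X_n)$ depends only on the marginal laws of the payoffs, because only one arm is played at each time. We may therefore couple the arms as we wish.

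### 5.1. Proof of Theorem 4

*Part (a).* Take the two payoff sequences independent. We work in the filtration $(\mathcal G_n)$, where $\mathcal G_n$ is generated by all the payoffs of $B$ and by $(U_k,\eta_{A,k})_{k\le n}$. Write $Y=Y^A$, $Z=Y^B$ and $H_n=e^{\theta_B\Gamma_n}$.

The process $M^B$ is still a martingale satisfying (6). The weight $Y$ jumps by $W_{n-1}\gamma_n/(1-\gamma_n)$ with conditional probability $\theta_AY_{n-1}/W_{n-1}$. Since $\sum\gamma_n^2<\infty$, the series $\sum\gamma_n(\eta_{B,n}-\theta_B)$ converges a.s., and so $S^B_n\asymp H_n$ a.s.

Let $y$ be a positive solution of (4). Apply Lemma 9 with
$$p=\theta_A,\qquad\alpha=\frac{\gamma_n}{1-\gamma_n},\qquad\rho=\frac{\theta_A\gamma_ny_{n-1}}{y_{n-1}+\gamma_nH_{n-1}}.$$
The drift of $\Psi_n=Y_n/(Y_n+cy_n)$ has the sign of
$$D_n=\Big(1+\frac{H_{n-1}}{y_{n-1}}\Big)(Y_{n-1}+cy_n)-Z_{n-1}-(1-\theta_A)Y_{n-1}.$$
As $y_{n-1}\le y_n\le2y_{n-1}$, we obtain
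$$D_n\ge cH_{n-1}-Z_{n-1},\tag{14}$$
$$D_n\le3c(y_{n-1}+H_{n-1})-Z_{n-1}\qquad\text{if }Y_{n-1}\le cy_{n-1}.\tag{15}$$

Suppose that $\mathbb P(X_n\to0)>0$. Since $Z_n=M^B_nS^B_n=O(H_n)$ a.s., there is a constant $c$ such that
$$E=\{X_n\to0,\ Z_n\le cH_n\text{ for all }n\}$$
has positive probability. By (14) and the proof of (10),
$$\mathbb P(E\cap\{\exists n:Y_n\le cy_n\})\le2cy_0/x .$$
For small $y_0$ this is less than $\mathbb P(E)$. Some outcome in $E$ then satisfies $cy_n<Y_n=R_nZ_n=o(H_n)$, as required.

Conversely, suppose that $y_n=o(H_n)$. Choose $\kappa\ge1$ such that $y_n\le\kappa H_n$ for all $n$, and such that the $\mathcal G_0$-measurable event $\{H_n\le\kappa S^B_n\text{ for all }n\}$ has positive probability. Condition on this event. Take $x\le1/2$ and $c\le1/(24\kappa^2)$, and let $\tau$ be the first $n$ with $Y_n\ge cy_n$ or $M^B_n<1/4$.

For $k<\tau$ we have $Z_k\ge H_k/(4\kappa)$, so $\Psi_{n\wedge\tau}$ is a supermartingale by (15). We also have $Y_k/S^B_k\le c\kappa^2$ for $k<\tau$. The maximal inequality, (6) and Kolmogorov's inequality give
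$$\mathbb P(\tau<\infty)\le\frac{2x}{cy_0}+16c\kappa^2\sum_n\gamma_n^2 .$$
This is less than $1$ if we choose first $c$ and then $x$ small enough. On $\{\tau=\infty\}$ we have $R_n\le4\kappa cy_n/H_n\to0$.

So $\mathbb P(X_n\to0)>0$ for some $x$. Theorem 2(a), applied conditionally on the payoffs, extends this to every $x$.

*Part (b).* Couple the payoffs so that $\eta_{1,n}\ge\dots\ge\eta_{K,n}$. Use i.i.d. uniform variables $I_n$ to draw the arms, playing arm $1$ when $I_n\le X^1_{n-1}$ and arm $2$ when $I_n>1-X^2_{n-1}$. Let $\tilde X$ be the two-armed algorithm with payoffs $(\eta_1,\eta_2)$ that plays $A$ when $I_n\le\tilde X_{n-1}$.

If $\tilde X_0=x_1$, then $X^1_n\ge\tilde X_n$ for all $n$. If $\tilde X_0=1-x_2$, then $1-X^2_n\le\tilde X_n$ for all $n$. Both follow by induction. When $I_n$ falls between the two quantities being compared, they can only move apart. Otherwise they undergo increasing affine maps, which are correctly ordered because the payoffs are.

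By [6, Theorem 1(a)], $\tilde X_n$ converges a.s. to $0$ or $1$ when $\theta_1>\theta_2>0$ and $\Gamma_\infty=\infty$. Part (b) now follows from (a). ∎

### 5.2. Proof of Proposition 5

We have $\sum\gamma_n^2<\infty$, and $\Gamma_n\in[k-1,k]$ during block $k$. In that block $\min(X_n,1-X_n)\ge e^{-k}/C$, and there are at least $e^{2k}$ steps. By Lévy's lemma, both arms are played infinitely often.

Let $y$ be a positive solution of (4), and let $u_k$ be its value at the start of block $k$. During the block, $u_k\le y_n\le e\,u_k$. Put
$$s_k=u_ke^{-(\theta_B-\lambda)k},\qquad \phi_n=\frac{y_{n-1}}{y_{n-1}+\gamma_nH_{n-1}},$$
so that $y_n/y_{n-1}=1+\theta_A\gamma_n\phi_n$.

For the small steps of block $k$, we have $0\le1-\phi_n\le e^{-k}/y_0$. For the large steps, $y_{n-1}/(\gamma_nH_{n-1})\asymp s_k$. The average $\bar\phi_k$ of $\phi_n$ over the large steps therefore satisfies
$$\frac{s_k}{s_k+C}\le\bar\phi_k\le Cs_k,$$
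with $C$ independent of $y_0$. Setting $\delta=q\theta_A+\lambda-\theta_B$, we get
$$\log\frac{s_{k+1}}{s_k}=\delta+(1-q)\theta_A\bar\phi_k-r_k,\qquad r_k\ge0,\quad\sum_kr_k<\infty .$$

If $\delta<0$, choose $y_0$ so that $Cs_1\le|\delta|/2$. By induction $s_{k+1}\le e^{\delta/2}s_k$, and hence $y_n=o(H_n)$.

If $\delta\ge0$, then for every $y_0$ the sequence $s_k$ is bounded away from $0$, and so is $\bar\phi_k$. Consequently $s_k$ grows geometrically and $\sum(1-\bar\phi_k)<\infty$. This gives $\log u_k=\theta_Ak+O(1)$, so $y_n$ is not $o(H_n)$.

Theorem 4(a) concludes the proof. ∎

## 6. Proof of Theorem 6

### 6.1. A series test

In this subsection and the next, write $a_n=a_{1,n}$, $S=S^1$, and
$$H_n=\sum_{i\ne1}S^i_n,\qquad T_n=\sum_{k>n}a_k^2H_{k-1}/S_{k-1}.$$

**Proposition 13.** *Assume (P). Almost surely on the event*
$$T_0<\infty,\qquad\sum_{n:\,a_n>0}\frac{a_n}{S_nT_n+a_nH_{n-1}}=\infty,\tag{16}$$
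*we have $\inf_nM^1_n>0$, and hence $1-X^1_n=O(H_n/S_n)$.*

*Proof.* The martingales $M^i$ are a.s. bounded, so a.s. there is an integer $c\ge1$ with $V^1_n\le cH_n$ for all $n$. Apply (10) for each $c$, with $y_0=1/l$ and $l\to\infty$. It follows that a.s. $Y^1\ge y$ for some profile $y$ of arm $1$ against $H$.

By (8), $y_n/S_n$ is nonincreasing. If its limit is $0$, summing (8) gives $y_n\le S_nT_n$. Summing (7) and using $\alpha_n\ge a_n$ then gives
$$\frac1{y_0}\ge\sum_n\frac{\alpha_n}{y_n+\alpha_nH_{n-1}}\ge\sum_{n:\,a_n>0}\frac{a_n}{S_nT_n+a_nH_{n-1}},$$
which contradicts (16). Thus $\inf_nM^1_n\ge\lim_ny_n/S_n>0$. Finally, $1-X^1_n\le V^1_n/Y^1_n$. ∎

**Remark 6.1.** This test recovers [14, Theorem 3] and extends it to $K$ arms. Suppose that $\Gamma_\infty=\infty$, that $S^i_n\asymp e^{\theta_i\Gamma_n}$ with $\theta_1>\theta_2\ge\dots\ge\theta_K$ and $\theta_2>0$, and that $\gamma_n=O(\Gamma_ne^{-\theta_2\Gamma_n})$. The estimate on $S^i_n$ follows from the hypotheses of [14], by Preliminary Remark 1 and Lemma 10 there.

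Then $\sum\gamma_n^2<\infty$, $a_nH_{n-1}=O(\Gamma_n)$, and
$$S_nT_n\le Ce^{\theta_1\Gamma_n}\sum_{k>n}\gamma_k\Gamma_ke^{-\theta_1\Gamma_k}=O(\Gamma_n).$$
Since $\sum_{k\le n}a_k\sim\theta_1\Gamma_n$, we have $\sum a_n/\Gamma_n=\infty$. So (16) holds and $\mathbf X_n\to e_1$ a.s.

### 6.2. The upper bound

Let $n_k$ be the number of steps before stage $k$. Then
$$\Gamma_{n_k}=t_k-1,\qquad n_k\le t_kd_{k-1}=o(d_k),\qquad d_k\le n_{k+1},\qquad\sum_n\gamma_n^2<\infty .$$
We work on the event in Theorem 6(a), and put $\delta=\theta_1-\max_{i\ne1}\theta_i>0$.

For every $\varepsilon>0$, the partial sums $\sum_{k\le n}(\eta_{i,k}-\theta_i)$ are at most $\varepsilon n+C$ in absolute value. Since $\gamma$ is nonincreasing, summation by parts gives $|\sum_{k\le n}\gamma_k(\eta_{i,k}-\theta_i)|\le\varepsilon\Gamma_n+C$. Hence
$$\log S^i_n=\theta_i\Gamma_n+o(\Gamma_n),\qquad S^i_n\le Ce^{\Gamma_n},\qquad H_n/S_n\le Ce^{-\delta\Gamma_n/2}.\tag{17}$$

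*Step 1: arm 1 is selected.* By (17) and the monotonicity of $\gamma$,
$$T_n\le C\gamma_n\sum_k\gamma_ke^{-\delta\Gamma_{k-1}/2}\le C\gamma_n,\qquad a_nH_{n-1}\le C\gamma_nS_n .$$
The $n$th term of the series in (16) is therefore at least $\eta_{1,n}/(CS_n)$.

For $n_k<n\le d_k$ we have $\Gamma_n\le t_k$, and so $S_n\le Cd_k$. The sum of $\eta_{1,n}$ over these times is $(\theta_1+o(1))d_k$. Every sufficiently late stage thus contributes at least a fixed positive amount to the series, and (16) holds. By Proposition 13,
$$Y^1_n\ge S_n/C,\qquad1-X^1_n\le Ce^{-\delta\Gamma_n/2}.\tag{18}$$
In particular $\mathbf X_n\to e_1$.

*Step 2: the other weights are small at the end of each stage.* Call a time $n\in(n_k,n_{k+1}]$ *late* if $\Gamma_{n-1}\ge\sqrt k\,t_k$. By (18),
$$\sum_{n\text{ late}}(1-X^1_{n-1})\le C\sum_kd_k\,e^{-\delta\sqrt k\,t_k/2}<\infty .$$
By Lévy's lemma, arm $1$ is played at all but finitely many late times.

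Fix $i\ne1$. For large $k$, the weight $Y^i$ does not change at the late times of stage $k$. At the other times of that stage, $Y^i_n\le CS^i_n\le Ce^{\sqrt k\,t_k}$. Since $t_{k+1}=(k+1)t_k$, we conclude that
$$Y^i_{n_k}\le e^{o(t_k)}.\tag{19}$$

*Step 3: counting the wrong plays.* By the maximal inequality,
$$\mathbb P\Big(\sup_{n\ge n_k}M^i_n>k^2M^i_{n_k}\Big)\le k^{-2}.$$
Almost surely, only finitely many of these events occur. Together with (17)–(19), this gives, for $i\neq1$, large $k$ and all $n\ge n_k$,
$$X^i_n\le\frac{Y^i_n}{Y^1_n}\le Ck^2\,Y^i_{n_k}\frac{S^i_n}{S^i_{n_k}S_n}\le\exp\big\{-\theta_1t_k-\delta(\Gamma_n-\Gamma_{n_k})+o(\Gamma_n)\big\}.$$
The error term is uniform in $n\ge n_k$ as $k\to\infty$.

Fix $0<\varepsilon<\delta/2$. For large $k$ and $n_k\le n<n_{k+1}$, it follows that
$$1-X^1_n\le C\,d_k^{-\theta_1+\varepsilon}\exp\Big\{-\frac{\delta(n-n_k)}{2d_k}\Big\}.$$
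Since $0<\theta_1-\varepsilon<1$, the sum of these terms over $n<N$ is at most
$$C\min(N,d_k)\,d_k^{-\theta_1+\varepsilon}\le CN^{1-\theta_1+\varepsilon}.$$
Only $O(\log N)$ stages begin before time $N$. By Lévy's lemma, $\nu_N=O(N^{1-\theta_1+\varepsilon}\log N)$. As $\varepsilon$ is arbitrary, part (a) follows. ∎

### 6.3. The lower bound

Let $\gamma$ be as in Theorem 6(b), and put $\ell_n=-\log(1-\gamma_n)$. Fix $\theta\in(\theta_1,1)$. Let $(\zeta_n)$ be i.i.d. Bernoulli variables of mean $\theta$, and let $\Lambda_n=\sum_{k\le n}\ell_k\zeta_k$.

Use $(\zeta_n)$ as the payoffs of the worse arm $B$ in a two-armed problem. Given the payoffs, the probability that only $B$ is ever played is $\prod_{n\ge0}(1-xe^{-\Lambda_n})$. By hypothesis this vanishes a.s. Hence $\sum_ne^{-\Lambda_n}=\infty$, and so
$$\liminf_n\frac{\Lambda_n}{\log n}\le1\qquad\text{a.s.}$$

Let $(\xi_n)$ be an independent i.i.d. Bernoulli sequence of mean $\theta_1/\theta$. The process $\Lambda'_n=\sum_{k\le n}\ell_k\zeta_k\xi_k$ has the same law as $(\log S^1_n)$. By Fatou's lemma,
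$$\mathbb E\Big(\liminf_n\frac{\Lambda'_n}{\log n}\,\Big|\,\zeta\Big)\le\frac{\theta_1}\theta\,\liminf_n\frac{\Lambda_n}{\log n}\le\frac{\theta_1}\theta .$$
The lower limit on the left is a.s. constant, by Kolmogorov's zero-one law. Letting $\theta\uparrow1$, we obtain
$$\liminf_n\frac{\log S^1_n}{\log n}\le\theta_1\qquad\text{a.s.}$$

By (1), $1-X^1_n\ge(1-x_1)/S^1_n$. Therefore
$$\sum_{k<n}(1-X^1_k)\ge(1-x_1)\,\frac n{S^1_n}.$$
For every $\varepsilon>0$, the right side exceeds $n^{1-\theta_1-\varepsilon}$ infinitely often. Since $\theta_1<1$, the left side diverges, and by Lévy's lemma it is asymptotically equivalent to $\nu_n$. This proves part (b). ∎
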